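\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\arraystretch{1.2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\lra{\longrightarrow}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\tX{\tilde X}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Eight rigid double octics]
{Rigidity and modularity of eight double octic Calabi--Yau manifolds
via Legendre curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Arrangements of eight planes in $\PP^3$ are a rich source of Calabi--Yau
threefolds, obtained by resolving the double covering branched along the
planes (\cite{CS}). Cynk and Meyer \cite{CM} exhibited eight arrangements
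over $\QQ$ for which the threefold is rigid, and identified each $L$--series
with that of a newform of weight 4. They obtain rigidity by computing
equisingular deformations with a computer algebra system. They then find the
bad primes and generators of the Picard group, count points on the resolution
by computer at eight primes up to 73, and apply the method of Faltings, Serre
and Livn\'e \cite{Li}. It is now known that every rigid Calabi--Yau threefold
over $\QQ$ is modular (see \cite{GY}). That result depends on Serre's
conjecture, takes rigidity as a hypothesis, and does not name the newform.

Our aim is a short proof of the theorem of Cynk and Meyer
(Theorem~\ref{thm:main}) which can be checked by hand. We shall show that
$H^3$ is a quotient of the first cohomology of a sheaf on $\PP^1$, the tensor
product of two Legendre families. One exact sequence then gives rigidity, the
possible ramified primes, and a formula for the trace of Frobenius, which is
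visibly even. No deformation theory, Picard group or reduction of the threefold
modulo $p$ is needed. The comparison with the newform follows in a few lines
from the Cayley--Hamilton identity. For six of the arrangements it requires
only $p=3$ and $p=5$, and for all eight together it suffices to count the
points of twelve elliptic curves over fields with at most 19 elements.

Several of the ideas come from earlier work. The pairs of elliptic fibrations
attached to these octics were found by Cynk and Meyer in \cite{CM2} (see also
\cite{CK}), where they serve to construct correspondences. Rigid fiber products
go back to Schoen \cite{Sc}, and Sch\"utt \cite{Sch} obtained traces and their
parity for such products fiber by fiber. Lemma~\ref{lem:compare} is a variant
of Livn\'e's criterion \cite[Thm.~4.3]{Li}. Its short proof, and the use of
complex conjugation as a test element, are adapted from Chenevier's tangent
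space computation \cite[Lemma~5.3]{Ch} (cf.\ also \cite{Be}). Apart from the
construction of the threefolds, we quote only general facts on \'etale
cohomology and modular forms, and the first Fourier coefficients of the
newforms in question.

\section{Double solids and their third cohomology}
\label{sec:solid}

Let $D=\{F=0\}\subset\PP^3$ be a union of eight planes defined over $\QQ$, no
four through a line and no six through a point, and let $X$ be the double
covering $w^2=F$. We recall the definition of its Calabi--Yau model $\tX$
(\cite{CS}). One blows up successively
\begin{enumerate}
\item the 5--fold points,
\item the triple lines,
\item the 4--fold points which lie on no triple line,
\item the double curves.
\end{enumerate}
In the first two steps the exceptional divisors are added to the branch locus.
All centers are points or smooth rational curves. This gives a threefold $Y$
with a smooth branch divisor, and $\tX$ is the double covering of $Y$. It is a
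smooth projective Calabi--Yau threefold over $\QQ$, so
$b_3(\tX)=2+2h^{1,2}(\tX)$. It is \emph{rigid} if $h^{1,2}(\tX)=0$.

Cohomology will mean $\ell$--adic cohomology over $\overline\QQ$, with
coefficients in $\QQ_\ell$ unless a sheaf is indicated. We write $\Frob_p$ for
the geometric Frobenius, and $\pm$ for the eigenspaces of the covering
involution. By \cite{D2}, $H^3(\tX)$ is pure of weight 3. Hence every Galois
equivariant map between $H^3(\tX)$ and a representation of weights $\le2$
vanishes.

\begin{lemma}\label{lem:open}
Let $\Pi$ be a finite union of planes defined over $\QQ$ such that all
geometric components of its preimage in $X$ are rational. Let $X^\circ$ be the
part of $X$ over $\PP^3\setminus(D\cup\Pi)$. Then
$H^3_c(X^\circ)^-\lra H^3(\tX)$ is surjective.
\end{lemma}

\begin{proof}
All geometric components of the divisor $Z=\tX\setminus X^\circ$ are rational.
This is clear for the components of the ramification divisor, and it is assumed
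for those coming from $\Pi$. Step (3) contributes double planes branched along
four lines in general position. On these, the lines through a node of the
branch curve lift to a pencil of rational curves. Step (4) contributes double
coverings of rational ruled surfaces with two branch points on a general fiber,
and the ruling lifts to a pencil of rational curves. In both cases the pencil
has base $\PP^1$, so the surface is rational.

Let $Z^\circ\subset Z$ be smooth, open and dense, and let $Z'$ be a smooth
compactification of $Z^\circ$. Since $H^3(Z')=0$ and
$\dim(Z\setminus Z^\circ)\le1$, both maps
\[H^2(Z'\setminus Z^\circ)\lra H^3_c(Z^\circ)\lra H^3(Z)\]
are onto. So $H^3(Z)$ has weight 2, the restriction $H^3(\tX)\to H^3(Z)$ is
zero, and $H^3_c(X^\circ)\to H^3(\tX)$ is onto. Finally
$H^3(\tX)^+=H^3(Y)=0$, because only points and rational curves were blown up.
\end{proof}

\section{The eight arrangements}
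\label{sec:arr}

\subsection{Equations}

We keep the equations and the numbering of the 2003 preprint version of
\cite{CM}. Put
\[C(\xi)=\xi(\xi-1)(\xi-u),\qquad R(\xi)=C(\xi)(\xi-u-1).\]
For each arrangement we give coordinates $u,\xi,\eta$ on an affine chart of
$\PP^3$ in which $F=P(u,\xi)\,Q(u,\eta)$. \emph{Except for no.~2 the first
factor is $P=R(\xi)$.}
\medskip

\textbf{Arrangement no. 2.} $F=xyzt(x+y)(y+z)(z+t)(t+x)$,
\[(x,y,z,t)=(1,-\xi,u,-\eta),\qquad P=C(\xi),\quad Q=uC(\eta).\]

\textbf{Arrangement no. 6.}
\begin{gather*}
F=xy(x-y)(x-z)(x-t)(y-z)(y-t)(x+2y-z-t),\\
(x,y,z,t)=(\xi,\ \xi-1,\ 2\xi-u-1,\ \xi+\eta-1),\qquad Q=-C(\eta).
\end{gather*}

\textbf{Arrangement no. 23.}
\begin{gather*}
F=xyzt(x+y)(x+z)(x+y+z+t)(y-z-t),\\
(x,y,z,t)=(1-u,\ \xi-1,\ u-\eta,\ \eta),\qquad Q=(1-u)C(\eta).
\end{gather*}

\textbf{Arrangement no. 43.}
\begin{gather*}
F=xyz(x-t)(y-t)(z-t)(x+y+z-t)(x-y+z-t),\\
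(x,y,z,t)=(\xi,\ \eta,\ u+1-\xi,\ 1),\qquad Q=-C(\eta)(\eta+u).
\end{gather*}

\textbf{Arrangement no. 61.}
\begin{gather*}
F=xyz(x-t)(y-t)(z-t)(x+y+z-2t)(x+y),\\
(x,y,z,t)=(\xi,\ u+1-\xi,\ 1-\eta,\ 1),\qquad Q=-(u+1)C(\eta).
\end{gather*}

\textbf{Arrangements no. 84, 84$^a$ and 85.} With $L=x+y+z$ and
\[(x,y,z,t)=(\xi-\tfrac12,\ u-\xi+\tfrac12,\ \tfrac12-\eta,\ \tfrac12)\]
we have $F=(x^2-t^2)(y^2-t^2)(z^2-t^2)F'$, where
\[\begin{array}{c|l|l}
\text{no.}&F'&Q\\\hline
84&(L+t)(L-3t)&\eta(\eta-1)(\eta-u-1)(\eta-u+1)\\
84^a&(L-t)(L-3t)&C(\eta)(\eta-u+1)\\
85&(L+t)(L-t)&R(\eta)
\end{array}\]

\subsection{Legendre families}

Let $E_\lambda^k$ be the twisted Legendre curve $v^2=kx(x-1)(x-\lambda)$, and
put $E_\lambda=E^1_\lambda$. Moving $r_4$ to infinity transforms the curve
$v^2=k\prod_{i=1}^4(x-r_i)$ into
\[E^{kA}_{B/A},\qquad A=(r_1-r_3)(r_2-r_4),\quad B=(r_1-r_4)(r_2-r_3).\]
The same formula holds for a cubic if the factors containing $r_4$ are left
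out. We apply it with the roots in the following order.
\[\begin{array}{l|l|l}
C&1,\ u,\ 0&E_u\\
R&0,\ u+1,\ 1,\ u&E^{-1}_{u^2}\\
Q\text{ of no. }43&u,\ 0,\ -u,\ 1&E^{2u}_{(1-u)/2}\\
Q\text{ of no. }84&0,\ u+1,\ 1,\ u-1&E^{-2}_{u(u-1)/2}\\
Q\text{ of no. }84^a&0,\ u,\ 1,\ u-1&E^{-1}_{(u-1)^2}
\end{array}\]
Thus $v^2=P$ and $v^2=Q$ are quadratic twists of $E_\lambda$ and $E_\mu$, for
polynomials $\lambda(u)$ and $\mu(u)$. Table~\ref{tab:local} lists $\lambda$,
$\mu$ and the product $d$ of the two twisting factors.

Let $\Sigma\subset\PP^1$ be the set of points $s$ at which $\lambda$ or $\mu$
takes one of the values $0,1,\infty$, and put $U=\PP^1\setminus\Sigma$. The
first cohomology groups of the curves $v^2=P$ and $v^2=Q$ form lisse sheaves
$V_P$ and $V_Q$ of rank two on $U$. We set
\[W=V_P\otimes V_Q.\]

\begin{table}[ht]
\caption{The two families and the points of $\Sigma$}\label{tab:local}
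$\begin{array}{||c||c|c|c||c|c|c|c|c||}
\hline\hline
\text{No}&d&\lambda&\mu&s=0&1&-1&2&\infty\\\hline\hline
2&u&u&u&*&1&&&*\\\hline
6&1&u^2&u&1&1&\circ&&*\\\hline
23&u-1&u^2&u&-1&*&\circ&&1\\\hline
43&-2u&u^2&(1-u)/2&*&2&2&&1\\\hline
61&u+1&u^2&u&1&2&*&&1\\\hline
84&2&u^2&u(u-1)/2&2&-2&2&\circ&1\\\hline
84^a&1&u^2&(u-1)^2&-1&-1&\circ&\circ&1\\\hline
85&1&u^2&u^2&1&1&1&&1\\\hline\hline
\end{array}$
\end{table}

The right half of the table describes the inertia invariants $W^{I_s}$; a blank
means $s\notin\Sigma$. It is obtained as follows. Put $\kappa_\lambda=-1$ if
$\lambda(s)=0$, $\kappa_\lambda=-\lambda$ if $\lambda(s)=\infty$, and
$\kappa_\lambda=1$ otherwise. The twist of $E_\lambda$ by $\kappa_\lambda$ has
good or split multiplicative reduction at $s$. Indeed, the tangents at the node
of $E_0$ have slopes $\pm\sqrt{-1}$, those at the node of $E_1$ have slopes
$\pm1$, and $E_\lambda\cong E^\lambda_{1/\lambda}$. In the split multiplicative
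case $H^1$ is an extension of $\QQ_\ell(-1)$ by $\QQ_\ell$, on which inertia
acts by a unipotent Jordan block of size two. Locally at $s$, the sheaf $W$ is
therefore a tensor product of two factors with unipotent (possibly trivial)
monodromy, twisted by the quadratic character of $e=d\kappa_\lambda\kappa_\mu$.
There are three cases.

\begin{itemize}
\item[(a)] \emph{The order of $e$ at $s$ is odd} (entry $*$). Then
$W^{I_s}=0$. At the finite points of this type $d(s)=0$.
\item[(b)] \emph{The order is even and one factor has good reduction} (entry
$\circ$). Then $W^{I_s}$ is $H^1$ of the smooth fiber twisted by $e(s)$. It has
dimension 2 and weight 1.
\item[(c)] \emph{The order is even and both factors are multiplicative.} The
entry is the leading coefficient $\varepsilon_s$ of $e$ at $s$. The tensor
product has Jordan blocks of sizes 3 and 1, and $W^{I_s}$ is an extension of
$\QQ_\ell(-1)$ by $\QQ_\ell$, twisted by $\varepsilon_s$. It has dimension 2
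and weights 0 and 2.
\end{itemize}
We denote by $\Sigma'\subset\Sigma$ the set of points of type (c).

\subsection{Rigidity and the trace of Frobenius}

Put $N=6$ for no.~84 and $84^a$, and $N=2$ for the other arrangements. Put
$\delta=1$ for no.~85 and $\delta=0$ otherwise. For an odd prime $p$ let
$\varphi$ be the Legendre symbol modulo $p$, and define
\[a(\nu)=-\sum_{x\in\FF_p}\varphi\bigl(x(x-1)(x-\nu)\bigr)
\qquad(\nu\in\FF_p).\]
We have $a(0)=\varphi(-1)$ and $a(1)=1$. For $\nu\ne0,1$ the number $a(\nu)$ is
the trace of Frobenius of $E_\nu$. It is a sum of $p-3$ signs, hence even.

\begin{theorem}\label{thm:trace}
Each of the eight threefolds $\tX$ is rigid. For $p\nmid N\ell$ the
representation $H^3(\tX)$ is unramified at $p$, and the trace of $\Frob_p$ is
the even integer
\begin{equation}\label{eq:trace}
t_p=\delta(p+p^2)-(1+p)\sum_{s\in\Sigma'}\varphi(\varepsilon_s)-S_p,
\end{equation}
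where
\[S_p=\sum_{u\in\FF_p\setminus\Sigma'}
\varphi(d(u))\,a(\lambda(u))\,a(\mu(u)).\]
\end{theorem}

\begin{proof}
\emph{Reduction to $W$.} Let $\Pi$ consist of the planes $u=s$ for finite
$s\in\Sigma$ and the plane at infinity of the chart. We check the hypothesis of
Lemma~\ref{lem:open} for those of them not contained in $D$. For $s=0,1$ both
$P(s,\xi)$ and $Q(s,\eta)$ have a multiple root. For $s=-1,2$ one of them has a
double root and two simple roots. After removal of square factors, the surface
$w^2=P(s,\xi)Q(s,\eta)$ is thus a conic bundle over a line or a pair of planes.
At infinity the covering is given by the part of degree 8 of $PQ$. This is
divisible by $\xi^2(\xi-u)^2\eta^2$, so the surface is birational to an
irreducible quadric or a pair of planes.

Consider the map $u:X^\circ\to U$. Its fiber is $(E^\circ\times E'^\circ)/\pm1$,
where $E^\circ$ and $E'^\circ$ are the curves $v^2=P$ and $v^2=Q$ with their
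points over $v=0$ and over $\xi=\infty$, resp.\ $\eta=\infty$, removed. If $P$
is a quartic, the two points over $\xi=\infty$ are unramified, and likewise for
$Q$. Restoring such points embeds $X^\circ$ as an open subset in a variety
$X^\bullet\to U$ with fibers $(E^\bullet\times E'^\bullet)/\pm1$, where
$E^\bullet$ is the elliptic curve $E$ minus its four ramification points. The
skew part of $H^*_c(E^\bullet)$ is $H^1(E)$, placed in degree one. So the
K\"unneth formula and the Leray spectral sequence give
\[H^3_c(X^\bullet)^-=H^1_c(U,W).\]
The skew part of $H^*_c(E^\circ)$ is also placed in degree one. It is an
extension of $V_P$ by a sheaf $K_P$, which is zero if $P$ is a cubic. If $P$ is
a quartic, its leading coefficient is $\pm1$, so $K_P$ is geometrically
constant of rank one and weight 0. The same holds for $Q$. Consequently
$H^3_c(X^\circ)^-=H^1_c(U,W^\circ)$, where
\[0\lra K\lra W^\circ\lra W\lra0\]
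and $K$ is filtered by $K_P\otimes K_Q$, $K_P\otimes V_Q$ and $V_P\otimes K_Q$.
The sheaf $K$ has weights $\le1$, so $H^1_c(U,K)$ has weights $\le2$ by
\cite[3.3.1]{D3}. The sheaves $V_P$ and $V_Q$ are geometrically absolutely
irreducible, because the $j$--invariants are not constant. Hence only
$K_P\otimes K_Q$ contributes to $H^2_c(U,K)$, which has weight 2. Thus the
kernel and the cokernel of
\begin{equation}\label{eq:compare}
H^3_c(X^\circ)^-\lra H^1_c(U,W)
\end{equation}
have weights $\le2$.

\emph{The exact sequence.} Let $j:U\to\PP^1$ be the inclusion and
$H=H^1(\PP^1,j_*W)$. The inclusion $j_!W\subset j_*W$ gives
\begin{equation}\label{eq:seq}
0\to H^0(U,W)\to\bigoplus_{s\in\Sigma}W^{I_s}\to H^1_c(U,W)\to H\to0.
\end{equation}
Geometrically $V_P$ and $V_Q$ are irreducible and self--dual, and a point of
type (a) or (b) shows that they are not isomorphic. Hence $H^0(U,W)$ and
$H^2_c(U,W)$ vanish, except for no.~85. There $V_P\cong V_Q$, and these spaces
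are $\QQ_\ell(-1)$ and $\QQ_\ell(-2)$. The Euler characteristic of $W$ on $U$
is $4(2-\#\Sigma)$, so
\[\dim H=2\delta-8+\sum_{s\in\Sigma}\bigl(4-\dim W^{I_s}\bigr).\]
In Table~\ref{tab:local} a star contributes 4 to the sum and any other entry
contributes 2. We find $\dim H=2$ in every row.

The space $H$ is pure of weight 3 (\cite[3.2.3]{D3}), and the $W^{I_s}$ have
weights $\le2$. By \eqref{eq:compare} and \eqref{eq:seq}, the map
$H^3_c(X^\circ)^-\to H$ is therefore onto and its kernel has weights $\le2$.
So the surjection of Lemma~\ref{lem:open} factors through $H$. As
$b_3(\tX)=2+2h^{1,2}(\tX)$, we conclude that $H\cong H^3(\tX)$ and
$h^{1,2}(\tX)=0$.

\emph{The trace.} The points of $\Sigma$ stay distinct modulo every $p\nmid N$.
Each of $d,\lambda,1-\lambda,\mu,1-\mu$ is a product of factors $u-s$ with
$s\in\Sigma$, up to sign and a power of 2. Hence $W$ extends to a lisse sheaf
on the complement of disjoint sections in $\PP^1$ over $\ZZ[1/N\ell]$. The
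compactly supported cohomology of such a sheaf is unramified at each
$p\nmid N\ell$ and agrees with that of its reduction (\cite[4.7]{Ka}; tameness
is automatic, since the generic characteristic is zero). So $H$ is unramified
at $p$, and by the Lefschetz formula the trace of $\Frob_p$ on $H^1_c(U,W)$ is
\[\delta p^2-\sum_{u\in U(\FF_p)}\varphi(d(u))\,a(\lambda(u))\,a(\mu(u)).\]
The trace on $W^{I_s}$ is $\varphi(d(s))a(\lambda(s))a(\mu(s))$ at a finite
point of type (a) or (b), and $(1+p)\varphi(\varepsilon_s)$ at a point of type
(c). Now \eqref{eq:seq} gives \eqref{eq:trace}. In every term of $S_p$ either
$d(u)=0$ or one of $\lambda(u),\mu(u)$ differs from $0$ and $1$. So $t_p$ is
even.
\end{proof}

\section{The $L$--series of the eight threefolds}
\label{sec:L}

Let $f=\sum a_nq^n$ be a newform of weight 4 with trivial character and integer
coefficients. Deligne \cite{D1} attaches to it a two--dimensional $\ell$--adic
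representation $V_{f,\ell}$. This is unramified at the primes $p\ne\ell$ not
dividing the level, and there $\Frob_p$ has trace $a_p$ and determinant $p^3$.
It is irreducible by \cite{Ri}. The labels and the coefficients of the
following newforms are those of Stein's tables \cite{St}.
\[\begin{array}{c|l|l}
\text{no.}&f&\\\hline
2,\ 85&\text{8k4A}&q-4q^3-2q^5+\cdots\\
6&\text{32k4C}&q-8q^3-10q^5+\cdots\\
23&\text{64k4A}&q-22q^5+\cdots\\
43&\text{16k4A}&q+4q^3-2q^5+\cdots\\
61&\text{64k4C}&q-4q^3+2q^5+\cdots\\
84&\text{6k4A}&q-2q^2-3q^3+4q^4+6q^5+6q^6-16q^7-8q^8+\cdots\\
84^a&\text{12k4A}&q+3q^3-18q^5+8q^7+9q^9+\cdots
\end{array}\]
The coefficients $a_{11},a_{13},a_{17},a_{19}$ are $12,38,-126,20$ for 6k4A and
$36,-10,18,-100$ for 12k4A.

\begin{theorem}[\cite{CM}]\label{thm:main}
For each of the eight arrangements the Calabi--Yau threefold $\tX$ is rigid,
and $H^3(\tX)\cong V_{f,\ell}$ for every $\ell$, where $f$ is the newform
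listed above. In particular the $L$--series of $\tX$ and of $f$ have the same
Euler factor at every prime $p\ge5$, and also at $p=3$ when $N=2$.
\end{theorem}

For a profinite group $G$ let $G^2$ be the closed subgroup generated by the
squares.

\begin{lemma}\label{lem:compare}
Let $\rho,\rho':G\to\GL_2(\QQ_2)$ be continuous representations with the same
determinant, whose traces $T,T'$ take values in $2\ZZ_2$. If every nontrivial
coset of $G^2$ contains an element at which $T$ and $T'$ agree, then $T=T'$.
\end{lemma}

\begin{proof}
Suppose that $\Delta=T-T'$ is not zero, and let $2^n$ be the largest power of 2
dividing all its values. By Cayley--Hamilton
$T(g^2h)=T(g)T(gh)-\det\rho(g)\,T(h)$, and likewise for $T'$. Since the traces
are even and the determinant is a unit, subtraction gives
\begin{align*}
\Delta(g^2h)&=T(g)\Delta(gh)+T'(gh)\Delta(g)-\det\rho(g)\,\Delta(h)\\
&\equiv\Delta(h)\pmod{2^{n+1}}.
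\end{align*}
So $\Delta$ modulo $2^{n+1}$ is constant on each coset of $G^2$. By the
hypothesis and $\Delta(1)=0$ it vanishes, contrary to the choice of $n$.
\end{proof}

\begin{lemma}\label{lem:even}
For each of the listed newforms, $a_p$ is even for all $p\nmid N$.
\end{lemma}

\begin{proof}
Let $N=2$; we use the usual argument with cubic fields (cf.\ \cite{Li}). A
matrix of odd trace in $\GL_2(\FF_2)\cong S_3$ has order 3. If some $a_p$ were
odd, the reduction of $V_{f,2}$ modulo 2 would thus give a cubic field
unramified outside 2. The exponent of 2 in the discriminant of a cubic field is
at most 3. This contradicts Minkowski's bound
$|\mathrm{disc}|\ge(9\pi/8)^2>12$.

Let $N=6$. The Eisenstein series
$\mathcal E(\tau)=\sum_{n\text{ odd}}\sigma_3(n)q^n$ has weight 4 and level 4.
Both $f$ and $\mathcal E(\tau)+\mathcal E(3\tau)$ are forms for $\Gamma_0(12)$,
and both are congruent to $q+q^3+O(q^9)$ modulo 2. By Sturm's theorem
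\cite{Stu}, two forms of weight $k$ for $\Gamma_0(M)$ with integer coefficients
are congruent modulo a prime as soon as their coefficients are congruent up to
the index $k[\mathrm{SL}_2(\ZZ):\Gamma_0(M)]/12$. Here this bound is 8, so
$a_p\equiv1+p^3\equiv0\pmod2$ for $p\ge5$.
\end{proof}

\begin{lemma}\label{lem:small}
We have $t_p=a_p$ for $p=3,5$ if $N=2$, and for $p=5,7,11,13,17,19$ if $N=6$.
\end{lemma}

\begin{proof}
The substitutions $x\mapsto1-x$ and $x\mapsto x/\nu$ show that
\[a(1-\nu)=\varphi(-1)a(\nu),\qquad a(1/\nu)=\varphi(\nu)a(\nu).\]
In particular $a(-1)=a(2)=0$ for $p\equiv3\pmod4$. The twelve bold entries
below are computed from the definition of $a(\nu)$. All other values follow
from them by the two rules.
\[\begin{array}{||r||r|r|r|r|r|r|r|r|r||}
\hline\hline
p&a(2)&a(3)&a(4)&a(5)&a(6)&a(7)&a(8)&a(9)&a(10)\\\hline\hline
5&\mathbf{-2}&2&&&&&&&\\\hline
7&0&\mathbf{4}&0&&&&&&\\\hline
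11&0&\mathbf{-4}&-4&4&0&&&&\\\hline
13&\mathbf{6}&\mathbf{-2}&\mathbf{-2}&-2&2&-6&&&\\\hline
17&\mathbf{2}&\mathbf{-6}&\mathbf{2}&2&6&-2&-6&2&\\\hline
19&0&\mathbf{4}&\mathbf{4}&4&-4&4&\mathbf{-8}&-4&0\\\hline\hline
\end{array}\]

Let $N=2$. Then $S_3=0$, since $a(-1)=0$ for $p=3$. In $S_5$ only $u=2,3,4$ can
contribute, and \eqref{eq:trace} gives
\[\begin{array}{c|c|c|c|c|c|c}
\text{no.}&2&6&23&43&61&85\\\hline
S_5&-4-4+4&4-4-2&4+4+2&4+4&-4-4&4+4\\\hline
t_3&-4&-8&0&4&-4&-4\\
t_5&-2&-10&-22&-2&2&-2
\end{array}\]

Let $N=6$. For $1\le n\le m=(p-1)/2$ put $\alpha_n=a(n^2)$ and
$\beta_n=a(n(n+1)/2)$. Their values are
\[\begin{array}{r|l|l}
p&\alpha_1,\dots,\alpha_m&\beta_1,\dots,\beta_m\\\hline
5&1,-2&1,2\\
7&1,0,0&1,4,0\\
11&1,-4,4,4,-4&1,-4,0,0,-4\\
13&1,-2,-2,-2,6,-2&1,-2,2,-2,6,2\\
17&1,2,2,2,-6,2,-6,2&1,-6,6,-6,-6,2,-2,2\\
19&1,4,-4,-4,-4,-4,4,4,4&1,4,-4,0,-4,0,-4,-4,4
\end{array}\]
For no.~84 we group $u$ with $-u$ and get
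\begin{gather*}
S_p=\varphi(2)\sum_{n=2}^m\alpha_n(\beta_{n-1}+\beta_n),\\
t_p=-(1+p)\bigl(1+2\varphi(2)+\varphi(-2)\bigr)-S_p.
\end{gather*}
For no.~$84^a$ we group $u$ with $1-u$ and get
\[S_p=\alpha_m^2+2\sum_{n=2}^m\alpha_{n-1}\alpha_n,\qquad
t_p=-(1+p)\bigl(1+2\varphi(-1)\bigr)-S_p.\]
The results are
\[\begin{array}{cc|rrrrrr}
&p&5&7&11&13&17&19\\\hline
\text{no. }84&S_p&6&0&-12&-10&54&-20\\
&t_p&6&-16&12&38&-126&20\\\hline
\text{no. }84^a&S_p&0&0&-24&-32&-72&120\\
&t_p&-18&8&36&-10&18&-100
\end{array}\]
In every case $t_p=a_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rigidity is part of Theorem~\ref{thm:trace}. Take $\ell=2$ first. Both
$H^3(\tX)$ and $V_{f,2}$ are representations of the Galois group $G$ of the
maximal extension of $\QQ$ unramified outside $N$ and $\infty$. Both have
determinant $\QQ_2(-3)$; for $H^3(\tX)$ this is Poincar\'e duality. Their
traces are even by Theorem~\ref{thm:trace}, Lemma~\ref{lem:even} and
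Chebotarev's theorem.

The fixed field of $G^2$ is generated by $\sqrt{-1}$ and the square roots of
the primes dividing $N$. It is $\QQ(\zeta_8)$ for $N=2$ and $\QQ(\zeta_{24})$
for $N=6$, so $G/G^2=(\ZZ/4N\ZZ)^\times$. The class $-1$ contains complex
conjugation. This is an involution of determinant $-1$, so it has trace 0 in
both representations. The remaining nontrivial classes are $3,5$ modulo 8,
resp.\ $5,7,11,13,17,19$ modulo 24, and they are covered by
Lemma~\ref{lem:small}. Lemma~\ref{lem:compare} now gives $t_p=a_p$ for all
$p\nmid N$.

Since \eqref{eq:trace} does not depend on $\ell$, the representations
$H^3(\tX)$ and $V_{f,\ell}$ have the same character for every $\ell$. As
$V_{f,\ell}$ is irreducible, they are isomorphic.
\end{proof}

\begin{remark}
Multiplying $F$ by a nonzero integer $k$ multiplies $d$ by $k$, and twists
$H^3(\tX)$ by the quadratic character of $\QQ(\sqrt k)$. So
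Theorem~\ref{thm:main} also determines the newform for every other choice of
equation of the eight arrangements over $\QQ$.
\end{remark}

\end{document}
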